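# Separating stochastic gravitational-wave backgrounds from arbitrary noise spectra with a flexing LISA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for an isotropic stochastic gravitational-wave background (SGWB) with LISA usually restrict the noise spectra through templates, splines or priors. We show that these restrictions can be dropped, because the orbital flexing of the constellation modulates signal and noise differently. We first determine exactly which signals the noise of a rigid triangle can imitate, and prove that flexing removes this degeneracy. We then construct a detection statistic whose false-alarm bound holds for all stationary test-mass and metrology noises, with unequal spectra of any shape and any correlations on board each spacecraft. We obtain its reach in closed form for long wavelengths and small flexing, and prove that it is nearly optimal. For 0.5% flexing over 4.5 years, it reaches $\Omega_{\rm GW}\approx3\times10^{-11}$, about fifty times below the limit of a rigid constellation with uncorrelated noises.

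## 1 Introduction

A millihertz SGWB would carry information on the early Universe and on populations of compact binaries. LISA will probably have to find it without a second detector to correlate with. Signal and noise then add up in a single covariance matrix, and a claim of detection is only as reliable as the assumptions that separate them.

Baghi et al. [1,2] replaced the usual noise template by a spline, and found a detection threshold of $2.5\times10^{-13}$ for a flat energy density. They took the six links to be uncorrelated, with one common power spectral density (PSD). They left open the cases of unequal PSDs, of correlated noises, and of a fully non-parametric separation.

Later analyses give separate flexible spectra to the test-mass (TM) and optical metrology system (OMS) noises [3–5]. Karnesis et al. [3] assume identical, independent noises and a constant response, and find that detectability depends strongly on the noise prior. Allowing smooth deviations in all auto- and cross-spectra costs one to two orders of magnitude in sensitivity [6]. Unequal noise levels [7,8] and TM correlations [9] have been treated with fixed spectral shapes.

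The closest result that assumes no shape is that of Muratore et al. [10], which builds on earlier null-channel estimators [11]. For uncorrelated noises in the equal-arm approximation, they bound the noise from above, so that a strong SGWB can be recognised. Time dependence has been exploited for anisotropic signals [12,13] and for varying noise levels [14]. Varying arms have also been included in parametric fits [15]. To our knowledge, the flexing itself has not been used to identify an isotropic background.

In this work we address the three open cases analytically. We find the exact limit of shape-free methods for a rigid triangle with arbitrary arms, and show that flexing allows one to go below it. We also give a test that needs no noise prior, with a nearly matching bound on all such tests.

## 2 Measurement model

We set $c=1$ and let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. Arm $k$ joins spacecraft $i$ and $j$, has length $L_k$ and faces the angle $\theta_k$. The triangle is acute, with area $\mathcal A$. We write $u_k=2\pi fL_k$ and $u=2\pi fL$, where $L$ is the mean arm length, and we exclude the frequencies where $\sin2u_k=0$.

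The mission is divided into epochs $t$. Within each epoch the triangle is treated as frozen, with equal travel times in both directions. After removal of spacecraft jitter, the measurement made on spacecraft $i$ along arm $k$ is [8,10]

$$y_{ij}=y^{\rm GW}_{ij}+e^{-\mathrm iu_k}p_j-p_i+o_{ij}+\tau_{ij}+e^{-\mathrm iu_k}\tau_{ji},\tag{1}$$

and likewise for $y_{ji}$. Here $p$, $o$ and $\tau$ are the laser, OMS and TM noises. Define

$$b_{ij}=\frac{e^{\mathrm iu_k}y_{ij}+y_{ji}}{2\sin u_k},\qquad d_i=b_{ij}-b_{ik}.\tag{2}$$

The map $y\mapsto b$ is invertible, and the laser noise in $b_{ij}$ is $-\mathrm ip_i$. The three $d_i$ therefore span all laser-free combinations. They are the Michelson variables of time-delay interferometry (TDI), up to known factors.

With $c_k=\cot u_k$ and $s_k=1/\sin u_k$, their noise is

$$d_i^{\rm noise}=v_i+c_kx_{ij}-c_jx_{ik}+s_kx_{ji}-s_jx_{ki},\tag{3}$$

where $x_{ij}=\tau_{ij}+o_{ij}/2$ and $v_i=\mathrm i(o_{ij}-o_{ik})/2$. We consider three classes of Gaussian noise. None of them restricts the dependence on frequency.

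- **Link noise.** Only the six $o_{ij}$ are present. They are independent, and their PSDs may differ and may change between epochs. This class contains the model of [1].
- **Independent noise.** All twelve sources are independent and stationary, with arbitrary PSDs $S^{\rm TM}_{ij}$ and $S^{\rm OMS}_{ij}$.
- **Local noise.** The sources are stationary, and the four on each spacecraft have an arbitrary spectral matrix. Different spacecraft are independent. This class contains the noise models of [3,9].

As in [1], we ignore resolvable sources and take the SGWB to be Gaussian, stationary, isotropic and unpolarised. The covariance of $\mathbf d$ at a given frequency is

$$\mathbf C_t=S_h\mathbf R_t+\mathbf N_t,\qquad S_h=\frac{3H_0^2}{4\pi^2f^3}\,\Omega_{\rm GW},\tag{4}$$

where $\mathbf R_t$ is the response and $\mathbf N_t$ the noise covariance. We work within the Whittle model. For each epoch and frequency, the periodogram $\hat{\mathbf C}_t$ averages $\mathbf d\mathbf d^\dagger$ over $m\ge4$ independent complex Gaussian samples. Different periodograms are independent.

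We need a few properties of $\mathbf R$. For a plane wave, let $h_k$ be the strain projected on arm $k$ at its midpoint. Let $\nu$ be the cosine of the angle between the wave vector and the direction from $j$ to $i$. The standard link response [2] reads $y^{\rm GW}_{ij}=-\frac{\mathrm i}{2}u_ke^{-\mathrm iu_k/2}\,{\rm sinc}[u_k(1-\nu)/2]\,h_k$, so that

$$\mathrm ib_{ij}^{\rm GW}=\frac{u_kh_k}{4\sin u_k}\left[e^{\mathrm iu_k/2}\,{\rm sinc}\frac{u_k(1-\nu)}2+e^{-\mathrm iu_k/2}\,{\rm sinc}\frac{u_k(1+\nu)}2\right].\tag{5}$$

Reversing either the propagation direction or the sign of $f$ conjugates this response. After averaging over the sky, $\mathbf R$ is thus real and even in $f$. It is also meromorphic in $f$.

As $u\to0$, Eq. (5) gives $\mathrm id_i\to(h_k-h_j)/2$ and $b_{ij}-b_{ji}=O(u^3)h_k$. The signal in $d_1+d_2+d_3$ is therefore of order $u^3$. In the same limit, $h_k$ has PSD $\frac8{15}S_h$, and $h_j$ and $h_k$ have correlation coefficient $(3\cos^2\theta_i-1)/2$. With $\mathbf 1=(1,1,1)^\intercal$, it follows that

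$$\begin{aligned}R_{ii}&=\tfrac25\sin^2\theta_i+O(u^2),&\mathbf 1^\intercal\mathbf R\mathbf 1&=O(u^6),\\R_{ij}&=-\tfrac25\sin\theta_i\sin\theta_j\cos\theta_k+O(u^2),&\mathbf R\mathbf 1&=O(u^4).\end{aligned}\tag{6}$$

For $\mathbf R\mathbf 1$, the Cauchy–Schwarz inequality gives $O(u^3)$ and evenness improves this to $O(u^4)$. The remainders are analytic in the arm lengths, so their derivatives with respect to $\ln L_k$ have the same orders.

## 3 Distinguishing between signal and noise

The method rests on coordinates in which the noise does not depend on the geometry. A Hermitian $3\times3$ matrix $\mathbf C$ is determined by the nine real linear functions

$$U_k=-\frac{{\rm Re}\,C_{ij}}{s_kc_k},\qquad V_i=s_j^2U_j+s_k^2U_k-C_{ii},\qquad D_k=-\frac{{\rm Im}\,C_{ij}}{s_k}.\tag{7}$$

They are always evaluated with the arm lengths of the epoch considered. The definitions imply

$${\rm Re}(\mathbf C\mathbf 1)_i=\frac{U_j}{1+\cos u_j}+\frac{U_k}{1+\cos u_k}-V_i,\qquad\mathbf 1^\intercal\mathbf C\mathbf 1=\sum_k\left[\frac{U_k}{\cos^2(u_k/2)}-V_k\right].\tag{8}$$

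For local noise, let $S^x_{ij}$ be the PSD of $x_{ij}$, and set

$$\kappa_i={\rm Re}\,\mathrm E[x_{ij}x_{ik}^*],\qquad\chi_k={\rm Re}\,\mathrm E[v_ix_{ij}^*-v_jx_{ji}^*].$$

Summing the contributions of the three spacecraft to $\mathrm E[d_id_j^*]$ in Eq. (3) gives

$$U_k(\mathbf N)=S^x_{ij}+S^x_{ji}+\frac{\chi_k}{c_k}-\frac{c_j}{c_k}\kappa_i-\frac{c_i}{c_k}\kappa_j+\frac{s_is_j}{s_kc_k}\kappa_k.\tag{9}$$

For independent sources, $\mathrm E[v_ix_{ij}^*]=\mathrm iS^{\rm OMS}_{ij}/4$ and $\mathrm E[v_jx_{ji}^*]=-\mathrm iS^{\rm OMS}_{ji}/4$, while $\kappa_i=\chi_k=0$. Using $c_k^2=s_k^2-1$ in $N_{ii}$, we find

$$\begin{aligned}U_k(\mathbf N)&=S^{\rm TM}_{ij}+S^{\rm TM}_{ji}+\tfrac14\left(S^{\rm OMS}_{ij}+S^{\rm OMS}_{ji}\right),\\V_i(\mathbf N)&=S^{\rm TM}_{ij}+S^{\rm TM}_{ik},\\D_k(\mathbf N)&=\tfrac14\left(S^{\rm OMS}_{ij}-S^{\rm OMS}_{ji}\right).\end{aligned}\tag{10}$$

These identities are exact for every triangle, and no arm length appears in them. The signal behaves differently. Equations (6)–(8) give $D_k(\mathbf R)=0$ and

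$$\begin{aligned}U_k(\mathbf R)&=\tfrac25(2\pi f)^2\mathcal A\sin2\theta_k+O(u^4),\\V_i(\mathbf R)&=\tfrac12\left[U_j(\mathbf R)+U_k(\mathbf R)\right]+O(u^4),\\\Lambda&\equiv\sum_k\left[V_k(\mathbf R)-U_k(\mathbf R)\right]=\tfrac14\sum_ku_k^2U_k(\mathbf R)+O(u^6).\end{aligned}\tag{11}$$

We first establish what is possible when the triangle does not change.

**Proposition 1 (rigid constellation).**

(a) *Every covariance matrix is that of some local noise.*

(b) *Let $K_k=U_k-|D_k|$. A Hermitian matrix is the covariance of some independent noise if and only if, for all indices,*

$$V_i\ge0,\qquad K_k\ge0,\qquad V_i\le K_j+K_k,\qquad\sum_iV_i\le\sum_kK_k.\tag{12}$$

(c) *Let $u$ be small enough and $\mathbf N$ an independent noise. Then $S_h\mathbf R+\mathbf N$ is the covariance of some independent noise if and only if*

$$S_h\le S_*\equiv\frac1{2\Lambda}\sum_k\min\left(S^{\rm OMS}_{ij},S^{\rm OMS}_{ji}\right).\tag{13}$$

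*Proof.* (a) Spacecraft $i$ contributes $(v_i+c_kx_{ij}-c_jx_{ik},\,-s_kx_{ij},\,s_jx_{ik})$ to $(d_i,d_j,d_k)$. This is an invertible function of $(v_i,x_{ij},x_{ik})$, whose covariance is arbitrary.

(b) By Eq. (10), we need non-negative TM spectra with $S^{\rm TM}_{ij}+S^{\rm TM}_{ik}=V_i$ and $S^{\rm TM}_{ij}+S^{\rm TM}_{ji}\le K_k$. Given these, the two OMS spectra of arm $k$ are $2(U_k-S^{\rm TM}_{ij}-S^{\rm TM}_{ji}\pm D_k)\ge0$.

This is a transport problem: each vertex distributes a supply $V_i$ between its two arms, which have capacities $K_k$. By Gale's theorem [16], non-negative supplies fit into non-negative capacities exactly when no set of vertices supplies more than its adjacent arms can hold. Any two vertices are adjacent to all three arms, so these conditions reduce to Eq. (12).

(c) Since $D_k(\mathbf R)=0$, the $K_k$ of signal and noise add. The noise satisfies the first three conditions of Eq. (12). By Eq. (11), so does $\mathbf R$ for small $u$, and $\Lambda>0$. Equation (10) gives

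$$\sum_k(K_k-V_k)(\mathbf N)=\tfrac12\sum_k\min\left(S^{\rm OMS}_{ij},S^{\rm OMS}_{ji}\right),$$

so the last condition is Eq. (13). ∎

When a noise imitates the signal in this way, no test has a detection probability above its false-alarm level, whatever the observation time. For equal arms and equal noises, $S_*\simeq40S^{\rm OMS}/(3u^4)$. The imitating noise is then obtained by adding, on every link,

$$\delta S^{\rm TM}=\tfrac12S_hV_k(\mathbf R),\qquad\delta S^{\rm OMS}=-\tfrac23S_h\Lambda.\tag{14}$$

The degeneracy is thus already present with one TM spectrum and one OMS spectrum. Null-channel bounds [10] make strong backgrounds detectable; Proposition 1 gives the exact boundary and shows that on-board correlations remove that possibility altogether.

The situation changes when the triangle deforms.

**Proposition 2 (flexing constellation).** *The covariances of two epochs determine $S_h(f)$, at all frequencies outside a discrete set, in each of the following cases.*

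(a) *The noise is independent, and the two triangles differ in at least one arm length.*

(b) *The twelve sources are stationary with any correlations, even between spacecraft, and the two triangles differ in exactly one arm length.*

*Proof.* (a) By Eq. (10),

$$U_k(\mathbf C_t)-U_k(\mathbf C_{t'})=S_h\left[U_k(\mathbf R_t)-U_k(\mathbf R_{t'})\right].$$

The bracket is meromorphic in $f$, so it suffices to show that its leading term in Eq. (11) is non-zero for some $k$. The three numbers $\mathcal A\sin2\theta_k$ are proportional to the sides of a triangle with angles $\pi-2\theta_k$. They therefore determine the $\theta_k$, and then $\mathcal A$. Hence they cannot all agree at the two epochs.

(b) Let $L_i$ be the length that differs. By Eq. (3), $N_{ii}$ depends on the geometry only through $L_j$ and $L_k$. The change in $C_{ii}$ is thus $S_h$ times the change in $R_{ii}$. The latter is meromorphic, and by Eq. (6) it is non-zero as $f\to0$, because the acute angle $\theta_i$ has changed. ∎

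To turn this into a test, we group the periodograms into disjoint blocks. Each block has one frequency and $n$ epochs. In each block we form $Y=\sum_t{\rm tr}(\mathbf W_t\hat{\mathbf C}_t)$, with Hermitian weights fixed in advance. We call $Y$ *admissible* for a noise class if $\mathrm E[Y]\le0$ for every noise in the class when $S_h=0$.

The variance of $Y$ is unknown, so we let the data normalise the statistic. The result is an e-value [17], that is, a non-negative statistic with mean at most one under the null hypothesis. For symmetric variables the following inequality is known, with $\beta=1/2$ [18]. Our $Y$ is not symmetric and needs a separate argument.

**Proposition 3 (evidence without a noise prior).** *Let $\delta=1/(2\sqrt m)$ and $\beta=(1+\delta)^2/[2(1-\delta)]$. For admissible block statistics, define*

$$\mathcal E=\exp\sum_{\rm blocks}\left(Y-\beta Y^2\right).\tag{15}$$

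*In the absence of signal, $\mathrm E[\mathcal E]\le1$ for every noise in the class. Hence ${\rm Prob}(\mathcal E\ge B)\le1/B$ for all $B>0$.*

*Proof.* The blocks are independent, so we consider only one. Diagonalising the quadratic forms gives $Y=\mu+\sum_l\lambda_l(\Gamma_l-m)$. Here $\mu\le0$, and the $\Gamma_l$ are independent gamma variables of shape $m$ and unit scale. The variance of $Y$ is $\sigma^2=m\sum_l\lambda_l^2$. Set

$$q=2\beta\sigma^2,\qquad\xi=\frac1{1+q},\qquad q'=\frac q{(1+\delta)^2},\qquad r=\frac{q'}{1+q}.$$

Since $2\beta\ge1$, we have $\xi\sigma\le1/2$, and so $|\xi\lambda_l|\le\delta$.

Completing the square, $Y-\beta Y^2=\xi Y+(1-\xi)^2/(4\beta)-\beta(Y-Y_0)^2$ with $Y_0=(1-\xi)/(2\beta)$. We write $e^{-\beta z^2}=\mathrm E_Z[e^{\mathrm i\sqrt{2\beta}Zz}]$ with $Z$ a standard normal variable. Averaging over the $\Gamma_l$ and taking the modulus gives

$$\mathrm E\big[e^{Y-\beta Y^2}\big]\le e^{(1-\xi)^2/(4\beta)}\;\mathrm E\big[e^{\xi Y}\big]\;J,\qquad J=\mathrm E_Z\prod_l\left[1+\frac{2\beta Z^2\lambda_l^2}{(1-\xi\lambda_l)^2}\right]^{-m/2}.$$

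For $|z|\le\delta$ we have $-\ln(1-z)-z\le z^2/[2(1-\delta)]$. The logarithm of the first two factors is therefore at most

$$\frac1{1-\delta}\left[\frac{(1-\xi)^2}{4\beta}+\frac{\xi^2\sigma^2}2\right]=\frac q{4\beta(1-\delta)(1+q)}=\frac r2.$$

To bound $J$, let $G$ be a gamma variable of shape $m/2$ and mean 1. Using $\prod(1+z_l)\ge1+\sum z_l$ for $z_l\ge0$,

$$J\le\mathrm E\big[(1+q'Z^2/m)^{-m/2}\big]=\mathrm E\big[e^{-q'Z^2G/2}\big]=\mathrm E\big[(1+q'G)^{-1/2}\big].$$

Two applications of the Cauchy–Schwarz inequality give

$$J^2\le1-q'\,\mathrm E\left[\frac G{1+q'G}\right]\le1-\frac{q'}{1+q'\,\mathrm E[G^2]}.$$

For $m\ge4$, $\mathrm E[G^2]=1+2/m\le(1+\delta)^2$, so $J^2\le1-r\le e^{-r}$. The product of the three factors is at most 1, and Markov's inequality gives the tail bound. ∎

Thus $\mathcal E$ can take the place of the Bayes factor of [1], with a false-alarm bound that holds for any amount of data.

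Suppose that $Y$ has mean $\mu>0$ and signal-to-noise ratio $\rho=\mu/\sigma$ under a target model. Multiplying its weights by $\mu/[2\beta(\mu^2+\sigma^2)]$ gives, under that model,

$$\mathrm E[\ln\mathcal E]=\frac1{4\beta}\sum_{\rm blocks}\frac{\rho^2}{1+\rho^2}.\tag{16}$$

A wrong target reduces sensitivity but leaves the false-alarm bound intact. The bound also survives averaging $\mathcal E$ over several targets.

## 4 Application to the LISA constellation

We now choose the weights and compute the reach. Write $L_k(t)=L[1+e_k(t)]$, and let $\langle\cdot\rangle$ denote the average over the epochs of a block. We assume $\langle e_k\rangle=0$. Split $e_k=\bar e+e'_k$, where $\bar e$ is the mean over the three arms, and define the flexing amplitude $\epsilon$ by

$$\epsilon_c^2=\langle\bar e^2\rangle,\qquad\epsilon_d^2=\tfrac13\sum_k\langle e_k'^2\rangle,\qquad\epsilon^2=\epsilon_d^2+2\epsilon_c^2.\tag{17}$$

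We assume that all $e_k(t)$ are $O(\epsilon)$.

To evaluate the sensitivity, we let the actual noise be independent and equal on all links, with $S^{\rm OMS}>0$. The false-alarm bound does not use this. Let $\Omega_n$ be the energy density corresponding to the strain PSD

$$S_n=\frac{20}{3u^2}\left(2S^{\rm TM}+\tfrac12S^{\rm OMS}\right),$$

and let $g=\Omega_{\rm GW}/(\Omega_{\rm GW}+\Omega_n)$ be the signal fraction.

**Theorem.** *Let $u,\epsilon\to0$ at fixed $g\in(0,1)$ and fixed $S^{\rm TM}/S^{\rm OMS}$. Admissibility below is exact. The values of $\rho^2$ and the bound in (c) hold up to a factor $1+O(u+\epsilon)$.*

(a) *The statistic $Y=\sum_{t,i}V_i(\hat{\mathbf C}_t)$ is admissible for link noise. When $S^{\rm TM}=0$, it has $\rho^2=2mng^2/[1+2(1-g)^2]$.*

(b) *Let $w_k=2\bar e-e'_k$ and $\Pi(\mathbf C)=u^2\,{\rm tr}\,\mathbf C+\mathbf 1^\intercal\mathbf C\mathbf 1$. The statistic*

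$$Y=\sum_t\Big[\sum_kw_k(t)\,U_k(\hat{\mathbf C}_t)-\gamma\,\Pi(\hat{\mathbf C}_t)\Big]\tag{18}$$

*is admissible for independent noise with $\gamma=0$. If the covariance matrix of the $e_k$ is invariant under relabelling of the arms, it is admissible for local noise with some $\gamma=O(\epsilon^2(u+\epsilon))$. In both cases,*

$$\rho^2=4mn\,\epsilon^2g^2.\tag{19}$$

(c) *Any non-negative statistic whose mean is at most 1 for every independent noise has expected logarithm at most $\sum_{\rm blocks}2mn\,\epsilon^2g^2$.*

*Proof.* Let $\bar U=\frac3{20}u^2(S_h+S_n)$. To first order in the flexing, $\delta\ln\mathcal A=2\bar e$ and $\delta\theta_k=\sqrt3\,e'_k$. By Eqs. (10) and (11), $U_k(\mathbf C_t)$ is a constant close to $\bar U$ plus the modulation

$$\delta U_k=2g\bar U(\bar e-e'_k)+O\big(\epsilon(u^2+\epsilon)\bar U\big).\tag{20}$$

At leading order, $u^2\mathbf C_t=\bar U(3\mathbf I-\mathbf 1\mathbf 1^\intercal)$. Wick's theorem then gives

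$${\rm Cov}\big[U_k(\hat{\mathbf C}_t),U_l(\hat{\mathbf C}_t)\big]=\frac{\bar U^2}m\left(3\delta_{kl}-\tfrac12\right).\tag{21}$$

(a) For link noise, $V_i(\mathbf N_t)=0$ at every epoch by Eq. (10). With signal, Eq. (11) gives $\mu=3ng\bar U$.

By Eq. (8), $\sum_iV_i\simeq\sum_kU_k-\mathbf 1^\intercal\hat{\mathbf C}\mathbf 1$. The first term has variance $9\bar U^2/(2m)$. The second has mean $3(1-g)\bar U$, and hence variance $9(1-g)^2\bar U^2/m$. Their covariance is of relative order $u^2$, because $d_1+d_2+d_3$ has correlation $O(u)$ with each $d_i$. Summing over epochs gives the stated $\rho^2$.

(b) Since $\langle w_k\rangle=0$, every constant contribution to $U_k$ cancels. By Eq. (10), this proves admissibility for independent noise. For $\gamma=0$, Eqs. (20) and (21) give

$$\mu=2ng\bar U\sum_k\langle w_k(\bar e-e_k')\rangle=6ng\bar U\epsilon^2,$$

$$\sigma^2=\frac{n\bar U^2}m\Big\langle3\sum_kw_k^2-\tfrac12\Big(\sum_kw_k\Big)^2\Big\rangle=\frac{9n\bar U^2\epsilon^2}m.$$

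Equation (19) follows.

For local noise, we insert Eq. (9) into $\sum_k\langle w_kU_k\rangle$. The terms in $S^x$ cancel. The coefficient of $\chi_k$ is $\langle w_k\tan u_k\rangle=O(u\epsilon^2)$. Next, $c_j/c_k=L_k/L_j$ and $s_is_j/(s_kc_k)=L_k^2/(L_iL_j)$, up to terms whose variation in time is $O(u^2\epsilon)$. The coefficient of $\kappa_k$ is therefore

$$\langle w_k(2e_k-e_i-e_j)\rangle-\langle(w_i-w_j)(e_i-e_j)\rangle+O\big(\epsilon^2(u^2+\epsilon)\big).$$

The symmetry assumption gives $\langle\bar ee'_k\rangle=0$, $\langle e_k'^2\rangle=\epsilon_d^2$ and $\langle e'_ie'_j\rangle=-\epsilon_d^2/2$. Both averages above then equal $-3\epsilon_d^2$, and they cancel.

Let $Q$ be the sum of the PSDs of the nine variables $v_i$ and $x_{ij}$. Since $|\kappa_k|\le Q$ and $|\chi_k|\le Q$, we obtain, uniformly over all local noises,

$$\Big|\sum_k\langle w_kU_k(\mathbf N_t)\rangle\Big|\le O\big(\epsilon^2(u+\epsilon)\big)\,Q.$$

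The term $\Pi$ controls $Q$. Spacecraft $i$ contributes at least $s_k^2S^x_{ij}+s_j^2S^x_{ik}$ to ${\rm tr}\,\mathbf N$. Its contribution to $d_1+d_2+d_3$ is $v_i-x_{ij}\tan(u_k/2)+x_{ik}\tan(u_j/2)$. Hence $\Pi(\mathbf N_t)\ge Q/2$ for small $u$ and $\epsilon$, and a $\gamma$ of the stated order makes $\mathrm E[Y]\le0$.

Under the actual covariance, $\Pi(\hat{\mathbf C}_t)$ has mean $O(\bar U)$ and variance $O(\bar U^2/m)$. The extra term thus changes $\mu$ and $\sigma$ by a relative amount $O(u+\epsilon)$.

(c) By Jensen's inequality, the expected logarithm is at most the Kullback–Leibler divergence of the actual distribution from any noise-only distribution in the class. We choose the noise $\mathbf N'_t$ given by Eq. (14) for the equilateral triangle of side $L$. Its spectra are positive, since $\delta S^{\rm OMS}=O(u^2\bar U)$.

The difference $\boldsymbol\Delta_t=\mathbf C_t-\mathbf N'_t$ is real, vanishes when all $e_k=0$, and has $U_k(\boldsymbol\Delta_t)=\delta U_k$. Equations (6) and (8) give $\boldsymbol\Delta_t\mathbf 1=O(u^2\epsilon\bar U)$. They also show that $\mathbf N'_t\mathbf 1=O(\bar U)$ and that $\mathbf 1^\intercal\mathbf N'_t\mathbf 1$ is comparable to $\bar U$. Only the plane orthogonal to $\mathbf 1$ therefore contributes at leading order.

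On that plane, $u^2\mathbf N'_t\simeq3\bar U\,\mathbf I$ and $u^2\boldsymbol\Delta_t\simeq\sum_k\delta U_k\,\mathbf a_k\mathbf a_k^\intercal$, where $\mathbf a_3=(1,-1,0)^\intercal$ and cyclically. The divergence of a block is then

$$\frac m2\sum_t{\rm tr}\big[(\mathbf N_t'^{-1}\boldsymbol\Delta_t)^2\big]=\frac{mn}{18\bar U^2}\Big\langle3\sum_k\delta U_k^2+\Big(\sum_k\delta U_k\Big)^2\Big\rangle=2mn\,\epsilon^2g^2.$$

The divergences of independent blocks add. ∎

An observation of duration $T$ provides $T\,{\rm d}f$ samples in a band ${\rm d}f$. We take interleaved blocks that sample the whole orbit and are small enough that $\rho^2\ll1$. For independent or local noise, Eqs. (16) and (19) give

$$\boxed{\;\mathrm E[\ln\mathcal E]\simeq\frac{\epsilon^2T}{\beta}\int\left(\frac{\Omega_{\rm GW}}{\Omega_{\rm GW}+\Omega_n}\right)^2{\rm d}f\;}\tag{22}$$

By part (c), no e-value for these classes can exceed this by more than the factor $2\beta$. This factor is 1.34 for $m=25$ and tends to 1 for large $m$. For symmetric flexing, on-board correlations cost nothing at leading order, although they make a rigid constellation blind.

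The signal need not be parametrised either. For independent noise, dividing Eq. (18) with $\gamma=0$ by $\sum_{t,k}w_kU_k(\mathbf R_t)$ gives an exactly unbiased estimator of $S_h(f)$.

To illustrate these formulas, we take $L=2.5\times10^9$ m, $H_0=67.7$ km s$^{-1}$ Mpc$^{-1}$ and $m=25$, so that $\beta=0.672$. We use the noise curves of [2], with amplitudes of 3 fm s$^{-2}$ Hz$^{-1/2}$ and 15 pm Hz$^{-1/2}$. With $F=f/{\rm mHz}$, the noise level and the limit (13) become

$$\Omega_n\simeq10^{-12}\left(0.336F^3+\frac{38.9}F+\frac{5.4}{F^3}\right),\qquad\Omega_*\simeq4.8\times10^{-10}\left(F+\frac{16}{F^3}\right).$$

We consider a flat spectrum between 1 and 6 mHz, and integrate by the trapezoidal rule on the values below. The results are leading-order estimates, with $u$ between 0.05 and 0.31.

| $F$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $10^{12}\,\Omega_n$ | 44.6 | 22.8 | 22.2 | 31.3 | 49.8 | 79.1 |
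| $g^2$ for $\Omega_{\rm GW}=3\times10^{-11}$ | 0.16 | 0.32 | 0.33 | 0.24 | 0.14 | 0.08 |

For link noise at this level and a weak signal, part (a) gives $\mathrm E[\ln\mathcal E]\simeq\frac{T}{6\beta}\int g^2{\rm d}f$. In one year this reaches $\ln30=3.4$, the threshold used in [2], at $\Omega_{\rm GW}\approx2.8\times10^{-13}$. This is close to the spline result of $2.5\times10^{-13}$, although the criteria differ because that analysis also marginalises over the power-law parameters. Equal, smooth and stationary link spectra are thus not needed for this sensitivity.

When TM noise is included, a rigid constellation can detect nothing in this band below $\min\Omega_*\approx1.7\times10^{-9}$ for independent noise. For local noise it can detect nothing at all.

LISA's orbits are designed to keep the angles within $60^\circ\pm1^\circ$ [19]. As an example, take a root-mean-square excursion of $0.5^\circ$ at constant perimeter, so that $\epsilon=0.005$, and $T=4.5$ years. For $\Omega_{\rm GW}=3\times10^{-11}$, the table gives $\int g^2{\rm d}f\approx1.15$ mHz. Equation (22) then gives $\mathrm E[\ln\mathcal E]\approx6$, above the threshold, for a signal about fifty times weaker than the rigid limit.

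The gain depends on the orbit. The minimally flexing Keplerian orbits of [20] have $\epsilon$ about three times smaller, and would not suffice for this signal.

## 5 Going beyond

Flexing allows a single constellation to identify an isotropic SGWB without any model of the noise spectra. With TM noise, the threshold is about a hundred times higher than that of [2]. Part (c) of the theorem shows that this cost is unavoidable for e-values at long wavelengths, unless further information on the noise is supplied. Equation (22) also shows that flexing, usually minimised in orbit design, has scientific value.

Several points need work before an application to flight data. First, we have replaced assumptions on spectral shape by one of stationarity: the noise must not follow the sub-percent pattern of Eq. (20). For independent sources, drifts with known time profiles can be cancelled by choosing the $w_k$ orthogonal to them.

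Second, shot noise grows with the arm length. If the PSDs of independent sources are non-decreasing functions of their own arm length, the weights $w_k=-e_k$ remain admissible, by Eq. (10) and Chebyshev's sum inequality. The signal then contributes $6ng\bar U(\epsilon_d^2-\epsilon_c^2)$ to the mean, and the noise contributes a negative offset that raises the threshold.

Third, like [1], we have left out resolvable sources and the Galactic foreground, whose annual modulation is much larger than the effect used here. Finally, all our results are derived within the piecewise-frozen Whittle model, and they have not been tested on time-domain simulations.
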